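# Open orbit integrals for GL(n) × GL(m)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any local field and for all m < n, we show that every Jacquet–Piatetski-Shapiro–Shalika integral for a pair of principal series equals an integral over an open orbit, up to an explicit product of gamma factors. We determine exactly when the orbit integral converges absolutely. The identity comes from a family of identities indexed by strict partitions, with one gamma factor for each box. Over non-archimedean fields we extend this family to representations of GL(n) induced from essentially tempered data on arbitrary parabolic subgroups.

## 1. Results

### Previous work

Liu, Su and Sun [LSS] compared the Rankin–Selberg integral for principal series of GL(n)×GL(1) with an open orbit integral. Li, Liu, Su and Sun [LLSS] did the same for GL(n)×GL(n−1) and GL(n)×GL(n). Both papers give sufficient conditions for convergence. For GL(n)×GL(n−1) over ℝ, Ditlevsen and Frahm [DF] showed that these conditions are necessary and found the optimal holomorphic normalization.

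Analogous comparisons, again for principal series, are known for the Jacquet–Shalika integrals [JLST] and the Bump–Friedberg integrals [JLS]. Januszewski's Birch lemmas [Jan] evaluate twisted Rankin–Selberg integrals on particular vectors of Iwahori type.

To my knowledge, the following results are new:

- the comparison for 2 ≤ m ≤ n−2, including all the integrals with an extra unipotent integration;
- the exact domain of convergence for all m < n over every local field;
- the family of identities in Theorem B;
- its extension beyond principal series in Theorem C.

### Notation

Let $F$ be a local field, $\psi$ a nontrivial unitary character, $dx$ the self-dual measure, and $d^\times x=dx/|x|$. Matrix spaces and unipotent groups carry product measures. On $G_n=\mathrm{GL}_n(F)$ we use $dg=|\det g|^{-n}\prod dg_{ab}$.

For a character $\omega$ of $F^\times$ write $|\omega|=|\cdot|^{\operatorname{ex}\omega}$ and $\gamma(\omega)=\gamma(0,\omega,\psi)$. Put $\hat\phi(x)=\int\phi(y)\psi(xy)\,dy$. For $0<\operatorname{ex}\omega<1$ and Schwartz $\phi$, Tate's functional equation reads
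$$\int_F\hat\phi(x)\omega^{-1}(x)\,dx=\gamma(\omega)\int_{F^\times}\phi(y)\omega(y)\,d^\times y. \tag{1}$$

Let $\bar B_n$, $N_n$, $K_n$ be the lower triangular, upper unipotent and standard maximal compact subgroups. We often drop the index $n$. Put $\delta(a)=\prod_{i<l}|a_i/a_l|$ and $\psi_N(u)=\psi(\sum u_{i,i+1})$. Write $E_{ab}$ for the matrix units, $w_m$ for the antidiagonal permutation matrix, and $[a]_i=1+(a-1)E_{ii}$.

For characters $\nu=(\nu_1,\dots,\nu_n)$, let $I(\nu)$ be the space of smooth $f$ with $f(\bar bg)=\nu\delta^{-1/2}(\bar b)f(g)$. Right translates are written $gf$. The Jacquet integral
$$W_f(g)=\int_Nf(ug)\psi_N^{-1}(u)\,du$$
is defined in general by holomorphic continuation. We write $W'_f$ when $\psi^{-1}$ replaces $\psi$.

### The main theorem

Fix $1\le m<n$ and $0\le j\le n-m-1$. Let $f\in I(\nu)$ and $f'\in I(\nu')$ be sections on $G_n$ and $G_m$. Put
$$Z_j(s,f,f')=\int_{N_m\backslash G_m}\int_{F^{j\times m}}W_f\begin{pmatrix}0&g&0\\1_j&X&0\\0&0&1_{n-m-j}\end{pmatrix}W'_{f'}(g)\,|\det g|^{s-\frac{n-m}2}\,dX\,dg,$$
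continued meromorphically in $s$. This is the integral $\Psi(s,W,W';j)$ of [JPSS], with $W$ the translate of $W_f$ by a fixed permutation matrix.

Let $U$ be the unipotent radical of the standard parabolic subgroup of type $(1^j,m+1,1^{n-m-j-1})$. Put $\iota(h)=\operatorname{diag}(1_j,h,1_{n-m-j})$ and $R=U\rtimes\iota(G_m)$. List the indices outside $[j+1,j+m]$ as $c_1<\dots<c_{n-m}$, and set
$$\psi_U(u)=\psi\Big(\sum_a u_{c_a,c_{a+1}}\Big),\qquad z=1+\sum_{i=j+1}^{j+m}E_{i,j+m+1}.$$
We will see that the $R$-orbit $\mathcal O$ of $(\bar B_nz,\bar B_mw_m)$ in the product of the flag varieties is free, open and dense. Define
$$\Lambda_j(s,f,f')=\int_{G_m}\int_Uf(zu\,\iota(h))\,f'(w_mh)\,\psi_U^{-1}(u)\,|\det h|^{s+j-\frac{n-m}2}\,du\,dh .$$

**Theorem A.**

(a) *The integral $\Lambda_j(s,f,f')$ converges absolutely for all $f,f'$ if and only if both of the following hold:*

- *$\operatorname{ex}\nu_i<\operatorname{ex}\nu_l$ for all $i<l$ not both in $[j+1,j+m+1]$;*
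- *$\operatorname{Re}s+\operatorname{ex}(\nu_i\nu_k')$ is $<1$ when $i+k\le m+j+1$, and is $>0$ otherwise.*

(b) *On this whole domain,*
$$\Lambda_j(s,f,f')=\prod_{k=1}^m\nu'_k(-1)^{m+j-k}\prod_{i+k\le m+j+1}\gamma(s,\nu_i\nu_k',\psi)\cdot Z_j(s,f,f'). \tag{2}$$

(c) *If $\operatorname{supp}f\times\operatorname{supp}f'\subset\mathcal O$, then $\Lambda_j$ is entire in $s$ and (2) holds with no condition on $s,\nu,\nu'$.*

For $m=1$, $j=0$, identity (2) is the main theorem of [LSS]. For $m=n-1$ it is the identity of [LLSS], written with a different base point.

### One identity for each strict partition

Let $J=\{d_1>\dots>d_m\}$ be any subset of $\{1,\dots,n-1\}$, possibly empty. Choose characters $\mu_i$ for $i\in J$. For $i<n$, let $i^+$ be the least integer greater than $i$ that is not in $J$. Define
$$\Lambda_J(f)=\int_Nf(u)\prod_{i\in J}(\nu_i\mu_i)^{-1}(u_{i,i^+})\prod_{i\notin J,\ i<n}\psi(-u_{i,i^+})\,du .$$
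The term involving $u_{i,i^+}$ is called the *factor of index $i$*.

Let $L_J$ be the set of invertible matrices $\ell$ that agree with the identity outside the positions $(p,k)$ with $k\le m$ and $k\le p<k+d_k$. Give it the additive product measure in these entries. Let $w_J$ be the permutation matrix whose rows are $e_{d_1},\dots,e_{d_m}$, followed by the other standard rows in increasing order. Define
$$Z_J(f)=\int_{L_J}W_f(\ell w_J)\prod_{k=1}^m\mu_{d_k}(\ell_{kk})\,|\det\ell|^{-\frac{n+1}2}\,d\ell .$$

Put $\alpha_i=\operatorname{ex}\nu_i$ and $\beta_i=\operatorname{ex}\mu_i$. Cutting $\{1,\dots,n\}$ after each element not in $J$ divides it into *$J$-blocks*.

**Theorem B.**

(a) *The integral $\Lambda_J(f)$ converges absolutely for all $f$ if and only if both of the following hold:*

- *$\alpha_l<\alpha_{l'}$ whenever $l<l'$ lie in different $J$-blocks;*
- *for each $i\in J$, we have $\alpha_l+\beta_i<1$ for $l\le i$ and $\alpha_l+\beta_i>0$ for $l>i$.*

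(b) *On the nonempty open set*
$$\alpha_1<\dots<\alpha_n,\qquad\beta_{d_1}<\dots<\beta_{d_m},\qquad-\alpha_1<\beta_i<1-\alpha_i\quad(i\in J), \tag{3}$$
*both integrals converge absolutely, and*
$$\Lambda_J(f)=\prod_{i\in J}\Big(\mu_i(-1)^{i-1}\prod_{l\le i}\gamma(\nu_l\mu_i)\Big)\,Z_J(f).$$

### Beyond principal series

Let $F$ be non-archimedean. Let $P=MV$ be the standard parabolic subgroup given by consecutive intervals $I_1,\dots,I_r$, with opposite $\bar P=M\bar V$. Let $\tau_a$ be an irreducible representation of $\mathrm{GL}(I_a)$ such that $\tau_a|\det|^{-\operatorname{ex}\tau_a}$ is tempered, for a real number $\operatorname{ex}\tau_a$.

Realize $\pi=\operatorname{Ind}_{\bar P}^G(\bigotimes\tau_a)$ on right-smooth, left $\bar V$-invariant scalar functions $f$. We require that, for every $g$, the function $b\mapsto\delta_P^{1/2}(b)f(bg)$ on $M$ lie in the $\psi$-Whittaker model of $\bigotimes\tau_a$. Put $W_f(g)=\int_Vf(vg)\psi_N^{-1}(v)\,dv$, and define $Z_J(f)$ as before.

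Take $J\subset\{\max I_a:a<r\}$. For $i=\max I_a$ put $\rho_i=\min I_a-\frac{n+1}2$. Let $t_J(v)=\prod_{i\in J}[v_{i,i^+}]_i$, and set
$$\Lambda^P_J(f)=\int_Vf(t_J(v)^{-1}v)\prod_{i\in J}\mu_i^{-1}(v_{i,i^+})|v_{i,i^+}|^{\rho_i}\prod_{i\notin J,\ i<n}\psi(-v_{i,i^+})\,dv.$$
When $P$ is the Borel subgroup, this is $\Lambda_J(f)$.

**Theorem C.** *Assume that $\operatorname{ex}\tau_1<\dots<\operatorname{ex}\tau_r$, that $\beta_{d_1}<\dots<\beta_{d_m}$, and that $-\operatorname{ex}\tau_1<\beta_i<1-\operatorname{ex}\tau_a$ whenever $i=\max I_a\in J$. Then for all $f\in\pi$ both integrals converge absolutely, and*
$$\Lambda_J^P(f)=\prod_{i\in J}\Big(\mu_i(-1)^{i-1}\prod_{I_a\subset[1,i]}\gamma(0,\tau_a\otimes\mu_i,\psi)\Big)Z_J(f).$$

For any tempered data, the hypotheses hold on a nonempty open set of twists. For example, the case $r=2$, $|J|=1$ extends [LSS] to $\tau_1\times\tau_2$, with the $\tau_a$ supercuspidal of any ranks.

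### Method

We add one box at a time. Starting a new part of the partition is the computation of [LSS]. Lengthening a part is a root exchange, as in [JPSS]. The main observation is that, on the orbit side, each root exchange costs exactly one Tate gamma factor. The proof of Theorem B uses no multiplicity one theorem.

## 2. Convergence of the orbit integrals

For real $\alpha$, let $\varphi_\alpha\in I(|\cdot|^{\alpha_1},\dots,|\cdot|^{\alpha_n})$ be the vector equal to $1$ on $K$. We use the Gindikin–Karpelevich criterion [L]: the integral of $\varphi_\alpha$ over the unipotent radical of a standard parabolic is finite exactly when $\alpha_l<\alpha_{l'}$ for all $l<l'$ in different blocks.

The next lemma treats one $J$-block. Its "if" part is equivalent to the convergence result of [LLSS], and its real case is in [DF]. We prove it for all $F$, using the minors of [DF] and a Gaussian form of the Godement section recursion of [J, LLSS].

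**Lemma 1.** *The integral $\int_{N_q}\varphi_\alpha(u)\prod_{i<q}|u_{iq}|^{-\alpha_i-\beta_i}\,du$ is finite if and only if $\alpha_l+\beta_i<1$ for $l\le i$ and $\alpha_l+\beta_i>0$ for $l>i$.*

*Proof.* Put $x_{2i-1}=\alpha_i$ and $x_{2i}=\frac12-\beta_i$. The conditions say that $x$ lies in
$$\mathcal D=\{x:\ x_a-x_b<\tfrac12\text{ for all }a<b\text{ with }b-a\text{ odd}\}.$$
On $\mathcal D$ we also have $x_a-x_b<1$ for $a<b$ with $b-a$ even.

Let $\Phi$ be the probability density on $F$ proportional to $e^{-b\bar b}$ in the archimedean case, and to the indicator of the integers otherwise. Put $\zeta(y)=\int\Phi(b)|b|^{y-1}db$. This is finite for $y>0$ and has a simple pole at $0$.

Take independent random variables $X_{ab},v_a$ with density $\Phi$. Let $Y_{2i}=(X_{ab})_{a,b\le i}$. Let $Y_{2i-1}$ be the same matrix with its last column replaced by $(v_1,\dots,v_i)^T$. Put
$$\Pi_r=\prod_{a<r}|\det Y_a|^{x_{a+1}-x_a-1/2}.$$
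Telescoping the exponents gives two transformation rules.

- If $r=2i-1$, then $\Pi_r$ depends only on $Y_r$. Replacing $Y_r$ by $bY_r$, with $b$ lower triangular, multiplies it by $\prod_l|b_{ll}|^{x_r-x_{2l-1}-(i-l)}$.
- If $r=2i$, then $\Pi_r$ depends only on $Y_r$ and $v$. Replacing $Y_r$ by $Y_rb$, with $b$ upper triangular, multiplies it by $\prod_l|b_{ll}|^{x_r-x_{2l}-(i-l)}$.

Let $A_r(x)\in(0,\infty]$ be the mean of $\Pi_r$ when $Y_r$ is instead Haar distributed on $K_i$. For even $r$, the vector $v$ remains independent with its original law.

The function $\varphi_\alpha(g)\Pi_{2q-1}(g)|\det g|^{(q-1)/2-\alpha_q}$ on $G_q$ transforms under $\bar B_q$ by $\delta^{-1}$. Its integrals over $N_q$ and $K_q$ therefore agree up to a positive constant. On $N_q$ it is the integrand of the lemma. So we must decide when $A=A_{2q-1}$ is finite.

In the Iwasawa coordinates $Y_r=b\kappa$ (odd $r$) or $Y_r=\kappa b$ (even $r$), additive measure is a multiple of $\prod_l|b_{ll}|^{i-l}\,db\,d\kappa$. The density of $Y_r$ is bi-$K_i$-invariant. Tonelli's theorem gives, for real $t$,
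$$\mathbb E\big[\Pi_r|\det Y_r|^t\big]=C_rA_r\prod_{a\le r,\ r-a\text{ even}}\zeta(1+t+x_r-x_a),$$
with $C_r>0$ independent of $x$ and $t$.

We can compute $\mathbb E[\Pi_r]$ from this formula in two ways: with $(r,0)$, and with $(r-1,\,x_r-x_{r-1}-\frac12)$. Since $A_1=1$, induction shows that on $\mathcal D$
$$A(x)=C\,\frac{\prod_{a<b,\ b-a\text{ odd}}\zeta(\frac12+x_b-x_a)}{\prod_{a<b,\ b-a\text{ even}}\zeta(1+x_b-x_a)}<\infty. \tag{4}$$

Conversely, suppose that $A(x)<\infty$ and $x\notin\mathcal D$. Since $0\in\mathcal D$, Hölder's inequality bounds $A(tx)$ for $0\le t\le1$. Let $y=t_0x$ be the boundary point of $\mathcal D$ on this segment.

Call an odd pair $a<b$ *tight* if $y_a-y_b=\frac12$, and an even pair *tight* if $y_a-y_b=1$. Along the segment, each tight pair contributes a simple pole at $t_0$ to the numerator or denominator of (4).

If $(a,b)$ is even and tight, then $(a,b-1)$ and $(b-1,b)$ are both tight. So $(a,b)\mapsto(a,b-1)$ injects the tight even pairs into the tight odd pairs. It misses any tight odd pair whose second entry is maximal. Hence $A(tx)\to\infty$ as $t\uparrow t_0$, a contradiction. ∎

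*Proof of Theorem B(a).* Every $f\in I(\nu)$ satisfies $|f|\le C\varphi_\alpha$. By compactness of $K$, we also have $\varphi_\alpha\le\sum|f_a|$ for finitely many $f_a\in I(\nu)$. So convergence for all $f$ is equivalent to the finiteness of
$$\int_N\varphi_\alpha(u)\prod_{i\in J}|u_{i,i^+}|^{-\alpha_i-\beta_i}\,du. \tag{5}$$

Let $M_JV_J$ be the parabolic subgroup given by the $J$-blocks. Write $u=u_0v$ with $u_0\in N\cap M_J$ and $v\in V_J$. The product in (5) depends only on $u_0$. The Iwasawa decomposition in $M_J$ gives
$$\int_{V_J}\varphi_\alpha(u_0v)\,dv=\varphi_\alpha(u_0)\int_{V_J}\varphi_\alpha(v)\,dv.$$
Thus (5) is a Gindikin–Karpelevich integral times one integral from Lemma 1 for each block.

This gives the stated conditions with $l$ restricted to the block of $i$. They imply the conditions for the other $l$, since $\alpha_l<\alpha_i$ in earlier blocks and $\alpha_l>\alpha_{i+1}$ in later ones. ∎

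## 3. The integrals $Z_J$

**Lemma 2.** *Under (3), $Z_J(f)$ converges absolutely. The integral of the absolute value is bounded uniformly over the $K$-translates of $f$.*

*Proof.* Since $\alpha$ is increasing, for diagonal $a$ and $\kappa\in K$ we have
$$|W_f(a\kappa)|\le \max_K|f|\int_N\varphi_\alpha(ua)\,du=C\max_K|f|\ \delta^{1/2}(a)\prod|a_l|^{\alpha_l}.$$
Also $W_f(a(1+xE_{l,l+1}))=\psi(xa_l/a_{l+1})W_f(a)$. Apply this to $\kappa f$, and use differentiation or local constancy in $x$. For every $\lambda>0$ we get
$$|W_f(a\kappa)|\le C_\lambda(f)\,\delta^{1/2}(a)\prod|a_l|^{\alpha_l}\prod_{l<n}(1+|a_l/a_{l+1}|)^{-\lambda}. \tag{6}$$
In the archimedean case $C_\lambda$ is a continuous seminorm.

Let $S$ be a set of positions $(p,k)$ with $k\le m<p<n$. Consider the matrices $\ell$ with upper left block in $\bar B_m$, free entries at $S$, and all other entries as in the identity. Put
$$T_S(f)=\int|W_f(\ell)|\prod_k|\ell_{kk}|^{\beta_{d_k}-(n+1)/2}\,d\ell .$$
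The set $L_J$ has this form. It suffices to show that $T_S$ is finite and, in the archimedean case, bounded by a continuous seminorm.

First let $S=\emptyset$, and put $\beta'=(\beta_{d_1},\dots,\beta_{d_m})$. Extend the right side of (6) to a left $N$-invariant, right $K$-invariant function $\Theta$. Then
$$T_\emptyset(f)\le C\int_{G_m}\Theta(\operatorname{diag}(g,1))\,\varphi_{\beta'}(g)\,|\det g|^{-(n-m)/2}dg.$$
Write $g=ua\kappa$ and integrate over $u\in N_m$, which is possible because $\beta'$ is increasing. The result is a multiple of
$$C_\lambda(f)\int\prod_{k\le m}|a_k|^{\alpha_k+\beta'_k}(1+|a_k/a_{k+1}|)^{-\lambda}\,d^\times a,\qquad a_{m+1}=1.$$
In the variables $a_k/a_{k+1}$ the exponents are $\sum_{l\le k}(\alpha_l+\beta_l')>0$. So the integral is finite for large $\lambda$.

For nonempty $S$, choose $(p,k)\in S$ with $p$ maximal, and let $S'=S\setminus\{(p,k)\}$. Then
$$T_S(f)=\int_FT_{S'}((1+tE_{pk})f)\,dt.$$
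The rows of $\ell$ below row $p$ are standard, so
$$W_f(\ell(1+xE_{k,p+1}))=\psi(x\ell_{pk})W_f(\ell).$$

In the non-archimedean case this confines $t=\ell_{pk}$ to a compact set, on which $(1+tE_{pk})f$ takes finitely many values. In the archimedean case, for each integer $\lambda>0$ it gives an element $D$ of the enveloping algebra with
$$T_{S'}((1+tE_{pk})f)=(1+t\bar t)^{-\lambda}\,T_{S'}((1+tE_{pk})Df).$$
By induction and moderate growth, the last factor is at most $(1+t\bar t)^{\lambda_0}$ times a continuous seminorm of $Df$, with $\lambda_0$ independent of $\lambda$. Take $\lambda$ large. ∎

Let $g_i(t)$ be the matrix $\left(\begin{smallmatrix}0&1\\1&t\end{smallmatrix}\right)$ embedded in $G$ in rows and columns $i,i+1$. Let $J'$ be nonempty, with $p=\min J'$ and $\eta=\mu_p$. We define a predecessor $J$ of $J'$.

**Insertion ($p=1$).** Put $J=J'\setminus\{1\}$. Then $L_{J'}w_{J'}=\{\ell w_J[a]_1:\ell\in L_J,\ a\in F^\times\}$, where $a$ is the new diagonal entry. Hence
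$$Z_{J'}(f)=\int_{F^\times}Z_J([a]_1f)\,\eta(a)|a|^{-\frac{n-1}2}\,d^\times a. \tag{7}$$

**Shift ($p=i+1>1$).** Put $J=(J'\setminus\{i+1\})\cup\{i\}$ and $\mu_i=\eta$. With $m=|J|$, we have $(1+tE_{m+i,m})w_{J'}=w_Jg_i(t)$. The new free position is $(m+i,m)$. Hence
$$Z_{J'}(f)=\int_FZ_J(g_i(t)f)\,dt. \tag{8}$$

In both cases, condition (3) for $J'$ implies (3) for $J$. Under (3), Lemma 2 shows that (7) and (8) converge absolutely.

## 4. Proof of Theorem B(b)

Fix $\theta\in C_c^\infty(F)$ with $\theta(0)=1$.

**Lemma 3.** *Let $0<\sigma=\operatorname{ex}\omega<1$. For $a\in F$ and $b,\epsilon\in F^\times$, put*
$$k_\epsilon(a,b)=\int_{F^\times}\theta(\epsilon(a+y))\,\psi(-by)\,\omega(y)\,d^\times y.$$
*Then $|k_\epsilon(a,b)|\le C|b|^{-\sigma}$, with $C$ independent of $a,b,\epsilon$. Moreover $k_\epsilon(a,b)\to\gamma(\omega)^{-1}\omega^{-1}(b)$ as $\epsilon\to0$.*

*Proof.* Put $t=\epsilon/b$. By (1),
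$$\gamma(\omega)\,\omega(b)\,k_\epsilon(a,b)=\int_F\hat\theta(x)\,\psi(-\epsilon ax)\,\omega^{-1}(1+tx)\,dx .$$
Where $|1+tx|\ge\frac12$, the integrand is bounded by $2^\sigma|\hat\theta|$. This part of the integral is therefore bounded, and it tends to $\int\hat\theta=1$.

Where $|1+tx|<\frac12$, the quantity $|tx|$ is bounded below, so $|\hat\theta(x)|\le C\min(|t|,|t|^2)$. The integral of $|1+tx|^{-\sigma}$ over this set is $C'|t|^{-1}$. So this part is $O(\min(1,|t|))$. ∎

Assume (3), and use induction on the sum of the elements of the set. For the empty set both sides equal $W_f(1)$.

Let $J,J',p,\eta$ be as in §3. Put $c=p^+$, which is the same for $J$ and $J'$. Put $\omega=\nu_p\eta$, so that $0<\operatorname{ex}\omega<1$. Write
$$\Lambda_{J'}(f)=\int_NQ(u)\,\omega^{-1}(u_{pc})\,du,$$
where $Q$ is $f$ times the factors of index different from $p$.

This integral converges absolutely by Theorem B(a). The same theorem, with $\mu_p$ replaced by $\nu_p^{-1}$, shows that $Q\in L^1(N)$, because $\alpha$ is strictly increasing. For fixed $\epsilon$,
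$$\sup_a\int|\theta(\epsilon(a+y))\,\omega(y)|\,d^\times y<\infty.$$
These two facts justify the uses of Fubini's theorem below.

**Insertion.** Conjugating $u$ by $[a]_1$ gives
$$\Lambda_J([a]_1f)=\nu_1(a)|a|^{\frac{n-1}2}\int_NQ(u)\,\psi(-au_{1c})\,du.$$
Therefore
$$\int\theta(\epsilon a)\,\Lambda_J([a]_1f)\,\eta(a)|a|^{-\frac{n-1}2}d^\times a=\int_NQ(u)\,k_\epsilon(0,u_{1c})\,du. \tag{9}$$

**Shift.** Put $g=g_i(t)$. In the integral $\Lambda_J(gf)$, write $u=(1+xE_{i,i+1})v$ with $v\in N$ and $v_{i,i+1}=0$. Conjugation by $g$ preserves the group of such $v$ and its measure. Set
$$y=-1/x,\qquad u'=(1+(t-y)E_{i,i+1})\,g^{-1}vg .$$
We have
$$\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&t\end{pmatrix}=\begin{pmatrix}x&0\\1&y\end{pmatrix}\begin{pmatrix}1&t-y\\0&1\end{pmatrix}. \tag{10}$$
So $f(ug)=\nu_i(x)\nu_{i+1}(y)|x|^{-1}f(u')$. Including the factor of index $i$, we get
$$f(ug)\,(\nu_i\eta)^{-1}(x)\,dx=\eta(-1)\,f(u')\,\omega(y)\,d^\times y .$$

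The entries in the factors of index $i+1$ and, if $i>1$, of index $i-1$ become
$$u_{i+1,c}=u'_{i,c}+y\,u'_{i+1,c},\qquad u_{i-1,i+1}=u'_{i-1,i}.$$
The entries in all other factors are unchanged. For $J'$ we have $i^+=c$ and $(i-1)^+=i$. So $f(u')$ times these factors equals $Q(u')\psi(-yu'_{i+1,c})$.

Finally, use $u'_{i,i+1}=t-y$ as a variable in place of $t$. This gives
$$\int_F\theta(\epsilon t)\,\Lambda_J(g_i(t)f)\,dt=\eta(-1)\int_NQ(u')\,k_\epsilon(u'_{i,i+1},u'_{i+1,c})\,du'. \tag{11}$$

**Passing to the limit.** By Lemma 3 and dominated convergence, the integrals over $N$ in (9) and (11) tend to $\gamma(\omega)^{-1}\Lambda_{J'}(f)$. By induction, $\Lambda_J=\Gamma_JZ_J$ on all of $I(\nu)$, where $\Gamma_J$ is the constant in the theorem. By (7) and (8), the left sides tend to $\Gamma_JZ_{J'}(f)$.

Thus an insertion multiplies the constant by $\gamma(\nu_1\eta)$, and a shift multiplies it by $\eta(-1)\gamma(\nu_{i+1}\eta)$. In both cases the result is $\Gamma_{J'}$. ∎

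## 5. Proof of Theorem A

Take $J=\{j+1,\dots,j+m\}$ and $\mu_{j+m+1-k}=\nu_k'|\cdot|^s$. Put $c=j+m+1$. Normalize Haar measure on $K_m$ so that $dg=d^\times t\,d\bar v\,d\kappa$ for $g=t\bar v\kappa$, with $t$ diagonal and $\bar v$ lower unipotent. Conjugation by $w_m$ gives the same formula with upper unipotent matrices.

**The orbit side.** In $\Lambda_j$ write $h=tv\kappa$ with $v\in N_m$, and put $u=\iota(tv)u'\iota(tv)^{-1}$. Then $du=|\det t|^{n-m-2j-1}du'$, and
$$zu\,\iota(tv)=\iota(t)x,\qquad x=\Big(1+\sum_lt_l^{-1}E_{j+l,c}\Big)\iota(v)u' .$$
The map $(t,v,u')\mapsto x$ is a homeomorphism onto $\{x\in N:x_{ic}\ne0\text{ for all }i\in J\}$. The stabilizer of $\bar B_mw_m$ in $G_m$ is the upper triangular group. It follows that the orbit map is a homeomorphism of $R$ onto a dense open set $\mathcal O$.

We have $x_{j+l,c}=t_l^{-1}$ and $\psi_U(u)=\prod_{i\notin J,\,i<n}\psi(x_{i,i^+})$. The equivariance of $f$ and $f'$, the Jacobian and the determinant together contribute $(\nu_{j+l}\nu'_{m+1-l})(t_l)$ times $|t_l|$ to the power
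$$\Big(j+l-\frac{n+1}2\Big)+\Big(\frac{m+1}2-l\Big)+(n-m-2j-1)+\Big(s+j-\frac{n-m}2\Big)=s-1.$$
Changing variables from $t_l$ to $t_l^{-1}$ gives
$$\Lambda_j(s,f,f')=\int_{K_m}f'(w_m\kappa)\,\Lambda_J(\iota(\kappa)f)\,d\kappa. \tag{12}$$

The same computation applies to absolute values. With the positive spherical vectors in place of $|f|$ and $|f'|$, it gives a positive multiple of (5). Part (a) follows as in §2.

**The zeta side.** Assume (3). The Jacquet integral of $f'$ then converges, so we unfold $Z_j$ to an integral over $G_m$. Write $g=\bar bw_m\kappa$ and replace $X$ by $Xw_m\kappa$. The argument of $W_f$ becomes $\ell w_J\iota(\kappa)$, where $\ell\in L_J$ has blocks $\bar b$ and $X$. Left Haar measure on $\bar B_m$ is $\prod_k|\bar b_{kk}|^{-k}$ times additive measure. Hence
$$Z_j(s,f,f')=\int_{K_m}f'(w_m\kappa)\,Z_J(\iota(\kappa)f)\,d\kappa. \tag{13}$$
Lemma 2 justifies the unfolding. Now (12), (13) and Theorem B prove (2) under (3).

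**Continuation.** Twist the $\nu_i$ and $\nu_k'$ by complex powers of $|\cdot|$, keeping $f|_{K_n}$ and $f'|_{K_m}$ fixed. We use two standard facts; see [JPSS, CPS] for non-archimedean $F$ and [J] for archimedean $F$.

- For twists in a bounded open set and $\operatorname{Re}s$ large enough, $Z_j$ converges absolutely and is jointly holomorphic in $s$ and the twists.
- For each twist, $Z^\circ_j=Z_j/\prod_{i,k}L(s,\nu_i\nu_k')$ is entire in $s$.

By Hartogs' lemma [H, §2.2], $Z_j^\circ$ is jointly entire. The right side of (2) equals $Z_j^\circ$ times a sign, a product of epsilon factors, and
$$L^\sharp=\prod_{i+k\le m+j+1}L(1-s,(\nu_i\nu_k')^{-1})\prod_{i+k>m+j+1}L(s,\nu_i\nu_k').$$
It is therefore holomorphic on the convex domain of part (a).

The left side is holomorphic there too. Indeed, its integrand is holomorphic in the parameters, and its absolute value is log-affine in their real parts. It is thus locally dominated by the sum of its absolute values at the vertices of a small simplex in the domain. The identity theorem proves (b). It also shows that $\Lambda_j/L^\sharp$ extends to an entire function of all the parameters.

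In (c), the integrand has compact support in $R$, independent of the twists. So $\Lambda_j$ is jointly entire, and (2) continues to all parameters. ∎

## 6. Proof of Theorem C

We use two standard facts about an essentially tempered representation $\tau$ of $G_e$ and a function $W$ in its $\psi$-Whittaker model.

First, $W(a\kappa)$ vanishes unless all $|a_l/a_{l+1}|\le C$, and for every $\epsilon>0$,
$$|W(a\kappa)|\le C_\epsilon\,\delta^{1/2}(a)\,|\det a|^{\operatorname{ex}\tau}\prod_l|a_l/a_{l+1}|^{-\epsilon}. \tag{14}$$
This follows from the asymptotic expansion of Whittaker functions [LM] and Casselman's temperedness criterion.

Second, let $e\ge2$. For $y=(y_1,y')\in F^\times\times F^{e-1}$, put $b_y=\left(\begin{smallmatrix}0&y_1\\1_{e-1}&y'\end{smallmatrix}\right)$, with $y'$ written as a column. Suppose $0<\operatorname{ex}\tau+\operatorname{ex}\eta<1$, and set
$$\xi_W(x)=W([x]_e^{-1})\,\eta^{-1}(x)\,|x|^{\frac{1-e}2}.$$
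The functional equation for GL(e)×GL(1) ([JPSS, Theorem 2.7], with $j=e-2$), applied to a permutation translate of $W$, says
$$\int_F\xi_W(x)\,dx=\eta(-1)^{e-1}\gamma(0,\tau\otimes\eta,\psi)\int_{F^{e-1}}W(b_{(y_1,\dots,y_{e-1},0)})\,\eta(y_1)|y_1|^{-\frac{e+1}2}\,dy. \tag{15}$$
Both sides converge absolutely, by (14) and the argument of Lemma 2.

### Step 1: convergence

Choose a strictly increasing $\alpha$ with average $\operatorname{ex}\tau_a$ on each $I_a$. Take it close enough to these averages that (3) holds. Put $N_M=N\cap M$ and
$$h(g)=f(g)\,\varphi_\alpha(g)\Big/\int_{N_M}\varphi_\alpha(ug)\,du .$$
At $g=a\kappa$, the denominator is a constant times $\delta_P^{-1/2}(a)\delta_M^{1/2}(a)\prod|a_l|^{\alpha_l}$, where $\delta_M=\delta/\delta_P$. So (14) gives $|h|\le C\varphi_\alpha$.

The function $h$ is left $\bar V$-invariant, and
$$\int_{N_M}h(ug)\,\psi_N^{-1}(u)\,du=f(g). \tag{16}$$
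In particular $|W_f(g)|\le C\int_N\varphi_\alpha(ug)\,du$. The non-archimedean proof of Lemma 2 used only this bound and smoothness. Hence Lemma 2, (7) and (8) hold for $\pi$.

We claim that
$$\Lambda^P_J(f)=\int_Nh(t_J(u)^{-1}u)\prod_{i\in J}\mu_i^{-1}(u_{i,i^+})|u_{i,i^+}|^{i-\frac{n+1}2}\prod_{i\notin J,\ i<n}\psi(-u_{i,i^+})\,du. \tag{17}$$
The right side is dominated by a multiple of (5). Write $u=u_0v$ with $u_0\in N_M$ and $v\in V$. Then $t_J(u)=t_J(v)=:t$. Put $u_1=t^{-1}u_0t$. For $l\notin J$ with $l<n$,
$$u_{l,l^+}=v_{l,l^+}+(u_1)_{l,l+1}.$$
Also
$$du_0=\prod_{i=\max I_a\in J}|v_{i,i^+}|^{1-|I_a|}\,du_1.$$
Integrating over $u_1$ by (16) proves (17), together with the absolute convergence of $\Lambda_J^P$. Formula (17) also holds with $gf,gh$ in place of $f,h$.

### Step 2: the inductive step

The theorem is trivial for the empty set. Let $J'$ be nonempty, with $p=\min J'$, $\eta=\mu_p$ and $c=p^+$. Let $I=\{i+1,\dots,i+e\}$ be the interval ending at $p$, and let $\tau$ be its representation. Put $J_0=J'\setminus\{p\}$. Put $J=J_0$ if $i=0$, and $J=J_0\cup\{i\}$ with $\mu_i=\eta$ if $i>0$. By induction, the theorem holds for $J$.

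If $i>0$, the substitutions of the shift in §4 apply to (17). Indeed, the lower triangular matrix in (10) satisfies
$$\begin{pmatrix}x^{-1}&0\\0&1\end{pmatrix}\begin{pmatrix}x&0\\1&y\end{pmatrix}=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&0\\0&y\end{pmatrix},$$
and $1+E_{i+1,i}\in\bar V$. We obtain
$$\begin{aligned}\int\theta(\epsilon t)\Lambda_J^P(g_i(t)f)\,dt=\eta(-1)\int_N\int_{F^\times}&h([y]_{i+1}t_{J_0}(u)^{-1}u)\,\eta(y)|y|^{\frac{n-1}2-i}\\&\cdot\theta(\epsilon(u_{i,i+1}+y))\,\psi(-yu_{i+1,(i+1)^+})\,\chi(u)\,d^\times y\,du.\end{aligned} \tag{18}$$
Here $\chi$ is the product of the factors of index different from $i+1$ in the integrand of (17) for the set $J_0\cup\{i+1\}$. The multiple integral converges absolutely, because $t$ ranges over a compact set.

Suppose $e=1$. Then $h$, like $f$, transforms on the left under $[y]_p$ by $\tau(y)|y|^{p-(n+1)/2}$. So (18) becomes (11), with $\omega=\tau\eta$. If $i=0$, formula (9) holds as before. The function $Q$ has the same majorant as in §4, and the limit argument there completes the step.

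From now on let $e\ge2$, and view $b_y$ in $\mathrm{GL}(I)$. Define $g_y$, $w(y)$ and a sign $\varsigma$ as follows:

- if $i=0$: $\ g_y=b_y$, $\ w(y)=\eta(y_1)|y_1|^{-(n+1)/2}$, $\ \varsigma=1$;
- if $i>0$: $\ g_y=g_i(y_1)b_{(1,y')}$, $\ w(y)=1$, $\ \varsigma=\eta(-1)$.

Since $b_{(1,y')}=g_{i+1}(y_2)\cdots g_{p-1}(y_e)$, iterating (7) and (8) gives $Z_{J'}(f)=\int Z_J(g_yf)w(y)\,dy$. It remains to prove
$$\Lambda^P_{J'}(f)=\varsigma\,\eta(-1)^{e-1}\gamma(0,\tau\otimes\eta,\psi)\int_{F^e}\Lambda_J^P(g_yf)\,w(y)\,dy. \tag{19}$$
The last integral converges absolutely, by the induction hypothesis and Lemma 2.

### Step 3: compactly supported sections

Let $V^*=\{v\in V:v_{l,l^+}\ne0\text{ for all }l\in J_0\}$, viewed as an open subset of $\bar P\backslash G$. Suppose first that $f$ has compact support in $V^*$.

Let $\chi'(v)$ be the product of the factors of index different from $p$ in $\Lambda^P_{J'}$. For $b\in\mathrm{GL}(I)$ put
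$$W_v(b)=|\det b|^{\frac{n-2i-e}2}\,f(b\,t_{J_0}(v)^{-1}v)\,\chi'(v).$$
The power of $|\det b|$ here is $\delta_P^{1/2}(b)$. So $v\mapsto W_v$ is a locally constant, compactly supported map into the Whittaker model of $\tau$. By definition,
$$\Lambda^P_{J'}(f)=\int_V\xi_{W_v}(v_{pc})\,dv. \tag{20}$$

We claim that, for fixed $y'$,
$$\int_F\Lambda_J^P(g_yf)w(y)\,dy_1=\varsigma\int_V\psi(-y_ev_{pc})\int_FW_v(b_y)\,\eta(y_1)|y_1|^{-\frac{e+1}2}\,dy_1\,dv. \tag{21}$$

For $i=0$, replace $v$ by $b_yvb_y^{-1}$ in $\Lambda^P_J(b_yf)$. The Jacobian is $|y_1|^{n-e}$, and $v_{pc}$ becomes $v_{p-1,c}+y_ev_{pc}$. This gives (21).

For $i>0$, put $b=b_{(1,y')}$. Apply (18) to $bf$ and $bh$, and call its multiplicative variable $y_1$. Here $(i+1)^+=i+2$. Integrate over $N_M$ as in Step 1, now with $t=[y_1]_{i+1}^{-1}t_{J_0}(v)$. This introduces the extra Jacobian $|y_1|^{1-e}$. The right side of (18) becomes
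$$\eta(-1)\iint f([y_1]_{i+1}t_{J_0}(v)^{-1}vb)\,\eta(y_1)|y_1|^{\frac{n+1}2-i-e}\,\theta(\epsilon(v_{i,i+1}+y_1))\,\psi(-v_{i,i+2}-v_{pc})\,\chi''(v)\,d^\times y_1\,dv,$$
where $\chi''$ consists of the factors of $\chi'$ with index outside $[i,p]$.

By compact support and (14), we may let $\epsilon\to0$. Then replace $v$ by $bvb^{-1}$. This turns $v_{i,i+2}$ into $v_{i,i+1}$ and $v_{pc}$ into $v_{p-1,c}+y_ev_{pc}$. Since $[y_1]_{i+1}b=b_y$, we obtain (21).

In $G_e$ we have $b_y=b_{(y_1,\dots,y_{e-1},0)}(1+y_eE_{e-1,e})$. Translating $W$ by the second factor multiplies $\xi_W(x)$ by $\psi(xy_e)$. By (15) and (21), the right side of (19) is therefore
$$\int_F\int_V\widehat{\xi_{W_v}}(y_e)\,\psi(-y_ev_{pc})\,dv\,dy_e .$$
The map $v\mapsto\xi_{W_v}$ lies in $C_c^\infty(V)\otimes L^1(F)$. Fourier inversion identifies this expression with (20). So (19) holds for these $f$.

### Step 4: arbitrary sections

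Let $P'\subset P$ be the subgroup of matrices whose rows $p+1,\dots,n$ are those of the identity. Its right action on $\bar P\backslash G$ preserves $V^*$.

Given $f\in\pi$, choose a compact open subgroup $P'_0\subset P'$ that fixes $f$. Exhaust $V^*$ by increasing compact open $P_0'$-stable sets $V_k$, and put $f_k=f\cdot1_{\bar PV_k}$. Step 3 applies to each $f_k$.

By (17) and dominated convergence, $\Lambda^P_{J'}(f_k)\to\Lambda^P_{J'}(f)$ and $\Lambda^P_J(g_yf_k)\to\Lambda^P_J(g_yf)$. The majorant $\varphi_\alpha$ also gives, for $y$ in a bounded set and uniformly in $k$,
$$|\Lambda^P_J(g_yf_k)\,w(y)|\le\begin{cases}C|y_1|^{\alpha_1+\operatorname{ex}\eta-1},&i=0,\\ C,&i>0.\end{cases}$$
These bounds are locally integrable. It remains to show that the functions $y\mapsto\Lambda_J^P(g_yf_k)$ all vanish outside one bounded set.

For $1\le l\le e$, write $g_y=g\,n_l$, where
$$g=g_{(y_1,\dots,y_l,0,\dots,0)},\qquad n_l=1+\sum_{q>l}y_qE_{i+q-1,p}\in P'.$$
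Put $X_l(x)=1+xE_{p,i+l}$ for $l<e$, and $X_e(x)=1+xE_{pc}$. These elements lie in $P'$.

The matrix $gX_l(x)g^{-1}-1$ is supported in column $(i+l)^+$, taken with respect to $J$, and in rows at most $i+l$. Its entry in row $i+l$ is $xy_l$. Since $i+l\notin J$, right translation by $gX_l(x)g^{-1}$ in (17) affects only the factor of index $i+l$. Hence
$$\Lambda_J^P(gX_l(x)n_lf_k)=\psi(xy_l)\,\Lambda_J^P(g_yf_k).$$

If $y_{l+1},\dots,y_e$ are bounded, then $X_l(x)$ fixes $n_lf_k$ for all $x$ in a neighbourhood of $0$ that is independent of $k$ and $y$. So nonvanishing forces $y_l$ to be bounded. Descending induction on $l$ gives the common bounded support.

We can now pass to the limit in (19), which completes the proof. ∎

## References

[CPS] J. Cogdell, I. Piatetski-Shapiro, *Derivatives and L-functions for GL(n)*, in Progr. Math. 323 (2017).

[DF] J. Ditlevsen, J. Frahm, *Construction and analysis of symmetry breaking operators for the pair (GL(n+1,ℝ), GL(n,ℝ))*, arXiv:2403.14267.

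[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, North-Holland.

[J] H. Jacquet, *Archimedean Rankin–Selberg integrals*, in Contemp. Math. 489 (2009).

[Jan] F. Januszewski, *Modular symbols for reductive groups and p-adic Rankin–Selberg convolutions over number fields*, arXiv:0903.1625; see also arXiv:1708.02616.

[JLS] Y. Jin, D. Liu, B. Sun, *On local Bump–Friedberg integrals*, arXiv:2612.07014.

[JLST] D. Jiang, D. Liu, B. Sun, F. Tian, *Local Jacquet–Shalika integrals and modifying factors*, arXiv:2609.05220.

[JPSS] H. Jacquet, I. Piatetski-Shapiro, J. Shalika, *Rankin–Selberg convolutions*, Amer. J. Math. 105 (1983).

[L] R. Langlands, *Euler Products*, Yale University Press, 1971.

[LLSS] J.-S. Li, D. Liu, F. Su, B. Sun, *Rankin–Selberg convolutions for GL(n)×GL(n) and GL(n)×GL(n−1) for principal series representations*, Sci. China Math. 66 (2023); arXiv:2109.05272.

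[LM] E. Lapid, Z. Mao, *On the asymptotics of Whittaker functions*, Represent. Theory 13 (2009).

[LSS] D. Liu, F. Su, B. Sun, *Rankin–Selberg integrals for principal series representations of GL(n)*, arXiv, September 2021.
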